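# The relative Bertini theorem for multiplier ideals without the Ohsawa–Takegoshi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fujino's relative Bertini theorem for multiplier ideal sheaves, with an exceptional set of measure zero. Earlier proofs quote one of the two inclusions in the theorem from the Ohsawa–Takegoshi extension theorem. We show that no extension theorem is needed. Let $R$ be a bounded solution operator for $\bar\partial u=v\,d\bar t$. Its commutator with multiplication by $t$ takes values in holomorphic functions, and it produces enough of them for almost every slice $t=\mathrm{const}$.

## 1. Introduction

Let $\varphi$ be a quasi-plurisubharmonic (quasi-psh) function on a complex manifold. Its multiplier ideal sheaf $\mathcal J(\varphi)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-2\varphi}$ is locally integrable. We allow the weight $-\infty$, with $\mathcal J(-\infty)=0$. For a submanifold $H$, we write $\mathcal J(\varphi)|_H$ for the image of $\mathcal J(\varphi)$ in $\mathcal O_H$. A set is *analytically meagre* if it lies in a countable union of locally closed analytic subsets of positive codimension.

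**Theorem.** *Let $p:X\to S$ be a proper surjective morphism from a complex manifold to a complex analytic space. Let $h:X\to\mathbb P^N$ be holomorphic and let $\varphi$ be quasi-psh on $X$. Let $S^\dagger\subset S$ be open and relatively compact. Put $X^\dagger=p^{-1}(S^\dagger)$ and $\Lambda=|\mathcal O_{\mathbb P^N}(1)|$.*

*Let $\mathcal G$ be the set of $H'\in\Lambda$ such that $H^\dagger=(h|_{X^\dagger})^*H'$ is a well-defined smooth divisor, possibly empty, and*
$$\mathcal J(\varphi|_{H^\dagger})=\mathcal J(\varphi)|_{H^\dagger}.\tag{1}$$
*Let $\mathcal H$ be the set of $H'\in\mathcal G$ such that $H^\dagger$ contains no associated prime of $\mathcal O_X/\mathcal J(\varphi)$ on $X^\dagger$.*

*Then $\Lambda\setminus\mathcal H$ has measure zero. In particular, $\mathcal G\setminus\Sigma$ and $\mathcal H\setminus\Sigma$ are dense in $\Lambda$, in the classical topology, for every analytically meagre $\Sigma\subset\Lambda$. For every $H'\in\mathcal H$ the natural sequence*
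$$0\to\mathcal J(\varphi|_{X^\dagger})\otimes\mathcal O_{X^\dagger}(-H^\dagger)\to\mathcal J(\varphi|_{X^\dagger})\to\mathcal J(\varphi|_{H^\dagger})\to0\tag{2}$$
*is exact.*

This contains all of Fujino's theorem [F, Theorem 1.1], whose morphism $X\to S\times\mathbb P^N$ is our $(p,h)$.

### Previous results

Fujino and Matsumura [FM, Theorem 1.10] proved density for compact $X$. Fujino [F] proved the relative version by induction on $N$, using pencils, blow-ups and regular sequences.

The simplest earlier proof I know is that of Meng and Zhou [MZ], motivated by Cao [Ca]. A condensed local form appears in [X2, §2.1]. It gives an exceptional set of measure zero in three steps:

1. Sard's theorem gives smoothness.
2. Nadel's coherence theorem and Fubini's theorem give the inclusion $\supset$ in (1).
3. The Ohsawa–Takegoshi theorem [OT] gives the inclusion $\subset$.

Xia showed that the exceptional set is even pluripolar, first in the projective case [X1] and then in the local case [X2]. The latter proof takes the measure-zero statement as an input. All of these proofs use [OT].

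### What is new

The statement, including measure zero, is known. What is new is a proof that dispenses with its deepest ingredient, the Ohsawa–Takegoshi theorem. The equality (1) is also proved without any coherence theorem. Coherence enters only in the clause about associated primes.

If [OT] is counted as free, the argument of [MZ] can be written in fewer lines than ours, but [OT] already contains one half of (1). One can derive [OT] from Hörmander's estimate, as Chen did [Ch]. That derivation needs the precise curvature term, specially designed auxiliary weights, and a bound that survives regularization of the weight.

None of these occurs here. We use only the bounded solvability of $\bar\partial$ on a polydisc, with the given weight and an arbitrary constant. The reason this suffices is that ideals are closed under limits. We therefore need only *approximate* extensions, and never have to bound their norms. They are given by the single formula (5) below.

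Several ingredients are borrowed. The use of Sard's and Fubini's theorems follows [F, MZ]. Passing from $L^2$ spaces to stalks by Krull's theorem is familiar from the proof of coherence [N; D, Proposition 5.7]. The semicontinuity argument in Lemma 1 is the usual one for Bergman kernels (compare [B2]). Extending a function by solving a $\bar\partial$-equation with data concentrated on a hypersurface, and then multiplying by its equation, is also classical (see [B1]). I have not found the commutator argument of Lemma 2 in the literature.

## 2. Standard facts and notation

Besides elementary real, complex and Hilbert space analysis and Sard's theorem, we use three facts.

**(H) Solvability of $\bar\partial$** [H, Theorem 4.4.2]. Let $\Omega$ be a bounded polydisc and let $\psi\not\equiv-\infty$ be psh on $\Omega$. There is a constant $C$ such that every $\bar\partial$-closed $(0,1)$-form $\alpha$ with coefficients in $L^2(\Omega,e^{-2\psi})$ equals $\bar\partial u$ for some $u$ with
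$$\int_\Omega|u|^2e^{-2\psi}\le C\int_\Omega|\alpha|^2e^{-2\psi}.$$

**(K) Ideals are closed.** Let $I\subset\mathcal O_{\mathbb C^n,x}$ be an ideal. If holomorphic functions $f_\nu$ with germs in $I$ converge to $f$ uniformly near $x$, then the germ of $f$ lies in $I$. Indeed, the image of $I$ in the finite-dimensional space $\mathcal O_x/\mathfrak m_x^q$ is closed, so $f\in I+\mathfrak m_x^q$ for all $q$. Krull's intersection theorem gives $f\in I$.

**(A) Associated primes** [N; S, Theorem 4]. The sheaf $\mathcal O/\mathcal J(\varphi)$ is coherent. Consequently there is a locally finite family of irreducible analytic sets $Z_i$ whose branches at each point $x$ correspond exactly to the associated primes of $\mathcal O_x/\mathcal J(\varphi)_x$. A divisor "contains no associated prime" when it contains no $Z_i$.

**Notation.** All polydiscs are bounded, and $\lambda$ is Lebesgue measure. A polydisc of dimension zero is a point of mass one. For a polydisc $B$ and an upper semicontinuous function $\psi\le0$ on $B$, put
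$$A(B,\psi)=\Big\{f\in\mathcal O(B):\ \|f\|_\psi^2=\int_B|f|^2e^{-2\psi}\,d\lambda<\infty\Big\},$$
with the convention $0\cdot\infty=0$. This is a separable Hilbert space. It is contained in the unweighted space $A(B)=A(B,0)$, whose norm satisfies $\|f\|\le\|f\|_\psi$.

*A bar always denotes closure in the unweighted space $A(B)$.* Convergence in $A(B)$ implies locally uniform convergence.

For a function $F(z,t)$ we write $F_t=F(\cdot,t)$. If $D\subset\mathbb C$ is a disc, the restriction map
$$A(B\times D)\times D\to A(B),\qquad(F,t)\mapsto F_t,\tag{3}$$
is continuous. This follows from the Cauchy–Schwarz inequality and the mean value formula $F_t=(\pi\rho^2)^{-1}\int_{|s-t|<\rho}F_s\,d\lambda(s)$. For a subspace $\mathcal A\subset A(B\times D)$ we put $\mathcal A|_t=\{F_t:F\in\mathcal A\}$.

## 3. Almost every slice

We first check that the spaces $A(B,\psi_t)$ depend measurably on $t$.

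**Lemma 1.** *Let $B,T$ be polydiscs and let $\psi\le0$ be upper semicontinuous on $B\times T$. There are Borel maps $k^j:T\to A(B)$, $j\ge1$, such that $\{k^j_t\}_j$ is a dense subset of $A(B,\psi_t)$ for each $t$, and $\sup_t\|k^j_t\|_{\psi_t}<\infty$ for each $j$.*

*Proof.* Let $K_t:A(B)\to A(B,\psi_t)$ be the adjoint of the inclusion. It has norm at most $1$, and it has dense range because the inclusion is injective. Take $k^j_t=K_tg_j$, where $(g_j)$ is dense in $A(B)$. It remains to show that $t\mapsto K_tg$ is Borel for each $g$.

The function
$$m(t)=\|K_tg\|_{\psi_t}=\max\{|\langle f,g\rangle|:f\in A(B,\psi_t),\ \|f\|_{\psi_t}\le1\}$$
is upper semicontinuous. To see this, let $t_\nu\to t$ with $m(t_\nu)\to c$, and choose maximizers $f_\nu$. A subsequence converges weakly in $A(B)$, hence pointwise, to some $f$. Fatou's lemma and the upper semicontinuity of $\psi$ give $\|f\|_{\psi_t}\le1$. Thus $m(t)\ge|\langle f,g\rangle|=c$.

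By polarization, $\langle K_tg,g'\rangle=\langle K_tg,K_tg'\rangle_{\psi_t}$ is Borel in $t$ for all $g,g'$. Expanding $K_tg$ in an orthonormal basis of $A(B)$ finishes the proof. ∎

The next lemma is the main step.

**Lemma 2.** *Let $B$ be a polydisc, let $D\subset\mathbb C$ be a disc, and let $\psi\le0$ be psh on $\Omega=B\times D$. Put $\mathcal A=A(\Omega,\psi)$. Then*
$$\overline{A(B,\psi_\tau)}=\overline{\mathcal A|_\tau}\qquad\text{for almost every }\tau\in D.$$

*Proof.* We may assume $\psi\not\equiv-\infty$, since otherwise both sides are zero.

**The inclusion $\supset$.** Choose a dense sequence in $\mathcal A$. By Fubini's theorem, for almost every $\tau$ all its members restrict to elements of $A(B,\psi_\tau)$. The inclusion follows from the continuity of (3).

**The inclusion $\subset$.** Let $k$ be one of the countably many maps given by Lemma 1, with $\|k_t\|_{\psi_t}\le M$ for all $t$. It suffices to show that $k_\tau\in\overline{\mathcal A|_\tau}$ for almost every $\tau$.

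Apply Lebesgue's differentiation theorem to the coefficients of $k$ in an orthonormal basis of $A(B)$. Since $k$ is bounded, for almost every $\tau$ we get
$$\frac1{\pi r^2}\int_{|t-\tau|<r}k_t\,d\lambda(t)\longrightarrow k_\tau\quad\text{weakly as }r\to0.\tag{4}$$
Fix such a $\tau$, and translate $D$ so that $\tau=0$.

Let $\mathcal L\subset L^2(\Omega,e^{-2\psi})$ be the closed subspace of functions $v(z,t)$ with $\bar\partial_zv=0$. For $v\in\mathcal L$ the form $v\,d\bar t$ is $\bar\partial$-closed, because $t$ is a single variable. Let $Rv$ be the solution of $\bar\partial u=v\,d\bar t$ in $L^2(\Omega,e^{-2\psi})$ that is orthogonal to $\mathcal A$. By (H), this defines a bounded linear map $R:\mathcal L\to L^2(\Omega,e^{-2\psi})$.

For small $r>0$ put
$$v_r(z,t)=r^{-2}\,\mathbf 1_{\{|t|<r\}}\,k_t(z).$$
This function is Borel and holomorphic in $z$, and the bound on $k$ shows that it lies in $\mathcal L$. Define
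$$F^r=t\,Rv_r-R(tv_r).\tag{5}$$
Both terms lie in $L^2(\Omega,e^{-2\psi})$, and both have $\bar\partial$ equal to $tv_r\,d\bar t$. Hence $F^r\in\mathcal A$.

We now compute $F^r(\cdot,0)$. Fix $\chi\in C_c^\infty(D)$ equal to $1$ near $0$, and put
$$\eta=\frac1{\pi t}\frac{\partial\chi}{\partial\bar t}\in C_c^\infty(D).$$
The Cauchy–Pompeiu formula gives $G(0)=-\int_DG\eta\,d\lambda$ for every $G\in\mathcal O(D)$. Apply this to $F^r$ and integrate by parts, using $\partial(Rv_r)/\partial\bar t=v_r$ in the sense of distributions. We obtain, in $L^2(B)$,
$$
\begin{aligned}
F^r(\cdot,0)&=-\frac1\pi\int_D(Rv_r)\,\frac{\partial\chi}{\partial\bar t}\,d\lambda(t)+\int_DR(tv_r)\,\eta\,d\lambda(t)\\
&=\frac1\pi\int_Dv_r\,\chi\,d\lambda(t)+\int_DR(tv_r)\,\eta\,d\lambda(t).
\end{aligned}\tag{6}
$$
For small $r$ the first term is the average in (4), so it tends weakly to $k_0$.

The second term is the image of $tv_r$ under a bounded linear map $\mathcal L\to L^2(B)$ that does not depend on $r$. The functions $tv_r$ are bounded in $\mathcal L$:
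$$\|tv_r\|_\psi^2\le M^2r^{-4}\int_{|t|<r}|t|^2\,d\lambda=\frac{\pi M^2}{2}.$$
Their supports shrink to a null set, so for every $w\in\mathcal L$,
$$|\langle tv_r,w\rangle_\psi|\le\|tv_r\|_\psi\,\|\mathbf 1_{\{|t|<r\}}w\|_\psi\longrightarrow0.$$
Thus $tv_r\to0$ weakly, and the second term of (6) also tends weakly to $0$.

It follows that $F^r(\cdot,0)\to k_0$ weakly. A closed subspace of a Hilbert space is weakly closed, so $k_0\in\overline{\mathcal A|_0}$. ∎

## 4. Almost every hyperplane

**Proposition 3.** *Let $U\subset\mathbb C^n$ be open, let $\psi\le0$ be psh on $U$, and let $u:U\to\mathbb C^N$ be holomorphic. For almost every $(t,b)\in\mathbb C\times\mathbb C^N$, the number $t$ is a regular value of $b\cdot u=\sum b_iu_i$, and the level set $H=\{b\cdot u=t\}$ satisfies $\mathcal J(\psi|_H)=\mathcal J(\psi)|_H$.*

*Proof.* The map $(x,b)\mapsto(b\cdot u(x),b)$ is a submersion exactly on the open set
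$$Y=\{(x,b)\in U\times\mathbb C^N:\ d_x(b\cdot u)\ne0\}.$$
Sard's theorem for this map gives the first assertion.

Near each point of $Y$ there are coordinates $(z,t,b)$, where $t=b\cdot u(x)$ and $z$ consists of $n-1$ of the coordinates of $x$. Call a relatively compact polydisc $W=B\times D\times T$ in such a chart a *box*. For fixed $b\in T$, the slice $B\times D\times\{b\}$ is a relatively compact coordinate polydisc in $U$. In it, the level set $\{b\cdot u=t\}$ is $B\times\{t\}$. Fix countably many boxes forming a base for the topology of $Y$.

On a box $W$, regard $\psi(x)$ as a psh function of $(z,t,b)$. Let $E_W$ be the set of $(t,b)\in D\times T$ at which the equality
$$\overline{A(B,\psi_{t,b})}=\overline{A(B\times D,\psi_b)|_t}\tag{7}$$
fails. We claim that $E_W$ has measure zero.

Apply Lemma 1 to $B$ with parameter $(t,b)$, and to $B\times D$ with parameter $b$. Together with (3), this gives Borel maps $k^j,l^j:D\times T\to A(B)$ whose values are dense in the left and right sides of (7), respectively. So (7) holds exactly when
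$$\inf_j\|k^i_{t,b}-l^j_{t,b}\|=\inf_j\|l^i_{t,b}-k^j_{t,b}\|=0\quad\text{for all }i.$$
Hence $E_W$ is Borel. For each fixed $b$ its slice is null by Lemma 2, and Fubini's theorem proves the claim.

Now let $(t,b)$ lie outside all the sets $E_W$, with $t$ a regular value of $b\cdot u$. Let $x\in H$. Then $(x,b)\in Y$, so this point lies in arbitrarily small boxes of our family, and (7) holds for each of them.

* Let $f\in\mathcal J(\psi|_H)_x$. For a small enough box, $f\in A(B,\psi_{t,b})$. By (7), $f$ is a locally uniform limit of restrictions of sections of $\mathcal J(\psi)$. By (K), $f\in(\mathcal J(\psi)|_H)_x$.
* Let $F\in\mathcal J(\psi)_x$. For a small enough box, $F\in A(B\times D,\psi_b)$. By (7), $F|_H$ is a locally uniform limit of sections of $\mathcal J(\psi|_H)$. By (K), $F|_H\in\mathcal J(\psi|_H)_x$. ∎

## 5. Proof of the Theorem

**The set $\mathcal G$.** Since $p$ is proper, $X^\dagger$ is relatively compact in $X$, and hence second countable. Cover $X^\dagger$ by countably many coordinate open sets $U$ such that:

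* $h(U)$ lies in a standard affine chart of $\mathbb P^N$, so that $h|_U$ is given by a map $u:U\to\mathbb C^N$;
* $\varphi|_U$ is the sum of a psh function $\psi\le0$ and a bounded function.

The bounded function affects no multiplier ideal, on $U$ or on a submanifold. After reordering the homogeneous coordinates, the hyperplane with coefficient vector $(-t,b)$ pulls back to $U$ with equation $b\cdot u-t$. If $t$ is a regular value of $b\cdot u$, this equation defines a smooth divisor on $U$.

Apply Proposition 3 to each $U$ and take the union of the null sets. Almost every vector of $\mathbb C^{N+1}$ then defines a member of $\mathcal G$. Therefore $\Lambda\setminus\mathcal G$ has measure zero.

**The set $\mathcal H$.** Apply (A) on $X^\dagger$. There are countably many sets $Z_i$; choose a point $x_i$ in each. Every member of $\mathcal G\setminus\mathcal H$ passes through some $h(x_i)$. So $\mathcal G\setminus\mathcal H$ lies in a countable union of hyperplanes of $\Lambda$, and $\Lambda\setminus\mathcal H$ has measure zero.

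An analytically meagre set has measure zero, and the complement of a null set is dense. This proves all the density assertions.

**The exact sequence.** Let $H'\in\mathcal H$, and let $s$ be a local equation of $H^\dagger$ at a point $x\in X^\dagger$. Each $Z_i$ is irreducible and not contained in $H^\dagger$, so $s$ vanishes identically on no branch of $Z_i$ at $x$. Thus $s$ lies in no associated prime of $\mathcal O_x/\mathcal J(\varphi)_x$, and so it is not a zero divisor on this module. Equivalently,
$$\mathcal J(\varphi)_x\cap s\,\mathcal O_x=s\,\mathcal J(\varphi)_x.$$
The kernel of the surjection $\mathcal J(\varphi|_{X^\dagger})\to\mathcal J(\varphi)|_{H^\dagger}$ is therefore $\mathcal J(\varphi|_{X^\dagger})\otimes\mathcal O_{X^\dagger}(-H^\dagger)$. By (1), its target is $\mathcal J(\varphi|_{H^\dagger})$. This proves (2). ∎
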